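\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Roman{ass}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[GDA for nonconvex minimax optimization]{Gradient descent-ascent for nonconvex minimax optimization:\\ sharp stepsize ratio and $\kappa^{3/2}$ complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gradient descent-ascent (GDA) is the basic method for minimax problems that are nonconvex in one variable and strongly concave in the other. Its global theory requires two stepsizes that differ by a factor of order $\kappa^2$, where $\kappa$ is the condition number, and guarantees an $\varepsilon$-stationary point in $O(\kappa^2\varepsilon^{-2})$ iterations. The known obstructions, however, are only linear in $\kappa$. In this paper we close both gaps with a merit function reminiscent of the envelope technique that Themelis and Patrinos developed for nonconvex Douglas-Rachford splitting. We show that a stepsize ratio of order $\kappa$ ensures global convergence, for simultaneous and alternating updates and with convex constraints or regularizers in both variables. In the small-step limit the critical ratio lies between $\kappa-1$ and $\kappa$. We then show that the complexity of simultaneous GDA with the best constant stepsizes is $\Theta(\kappa^{3/2}\varepsilon^{-2})$.
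\end{abstract}
\maketitle

\section{Introduction}

Going back to the work of Arrow, Hurwicz and Uzawa \cite{AHU}, \emph{gradient descent-ascent} (GDA) is today a standard tool in adversarial training and robust learning. It addresses problems of the form
\begin{equation}\label{eq:P}
\operatorname*{minimize}_{x\in\R^n}\ \Phi(x):=\max_{y\in\R^m}K(x,y),
\qquad K(x,y):=f(x,y)+g(x)-h(y).
\end{equation}
Here $f$ has an $L$-Lipschitz gradient, is $\mu$-strongly concave in $y$, and may be nonconvex in $x$. The convex functions $g$ and $h$ encode constraints or regularizers. With \emph{stepsizes} $\alpha,\beta>0$, one iteration reads
\begin{equation}\tag{GDA}\label{GDA}
\begin{cases}
x^+=\prox_{\alpha g}\bigl(x-\alpha\nabla_xf(x,y)\bigr)\\
y^+=\prox_{\beta h}\bigl(y+\beta\nabla_yf(\tilde x,y)\bigr).
\end{cases}
\end{equation}
The choice $\tilde x=x$ gives the \emph{simultaneous} scheme, and $\tilde x=x^+$ the \emph{alternating} one. We write
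\[
\kappa:=L/\mu\qquad\text{and}\qquad r:=\beta/\alpha
\]
for the condition number and the \emph{stepsize ratio}.

With equal stepsizes the method can diverge even on quadratic problems. Lin, Jin and Jordan \cite{LJJ} proved that it converges when $r$ is of order $\kappa^2$, and that it then finds a point with $|\nabla\Phi|\le\varepsilon$ in $O(\kappa^2\varepsilon^{-2})$ iterations. Near a nondegenerate solution a ratio of order $\kappa$ is enough \cite{LFDJ}, and the lower complexity bound known for arbitrary stepsizes is $\Omega(\kappa\varepsilon^{-2})$ \cite{MDLM}. To our knowledge, two questions have remained open: which ratio is needed for global convergence, and what is the complexity of the method?

\subsection{Contributions}
The results of the paper are the following.
\begin{enumerate}
\item \emph{Global convergence with a ratio linear in $\kappa$.}
Both schemes converge for every $\beta<2/L$ once $r$ exceeds an explicit threshold (Theorems \ref{thm:SD}, \ref{thm:subseq} and \ref{thm:global}). For instance, $\beta=1/L$ and $\alpha=1/(16\kappa L)$ are always admissible.

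\item \emph{Tightness of the ratio.}
If $f$ is $\ell$-hypoconvex in $x$, our threshold tends to $\ell/\mu$ as $\beta\to0$, and this value is exact for $\mu\le\ell<L-\mu$ (Theorem \ref{thm:tight}). If $g$ is allowed to be nonconvex, a ratio of order $\kappa^2$ becomes necessary (Theorem \ref{thm:circle}).

\item \emph{The exact order of complexity.}
Simultaneous GDA with $r\asymp\kappa^{3/2}$ finds an $\varepsilon$-stationary point of $\Phi$ in $O(\kappa^{3/2}\varepsilon^{-2})$ iterations (Theorem \ref{thm:upper}). No convergent choice of constant stepsizes does better (Theorem \ref{thm:lower}). For the weaker criterion $|\nabla_xf|^2+\kappa|\nabla_yf|^2\le\varepsilon^2$, the dependence on $\kappa$ is linear up to a logarithm.

\item \emph{An exact merit function for GDA.}
The upper bounds rest on a \emph{descent-ascent envelope}. It is continuous and real valued even in the presence of constraints, and it has the same minimum value as $\Phi$.
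\end{enumerate}

\subsection{Comparisons \& related work}
Table \ref{tab} lists the bounds for unmodified GDA that we know of, next to ours.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & previously sufficient & previously necessary & this paper\\
\hline
ratio $r$ for global convergence & $O(\kappa^2)$ \cite{LJJ} & $\Omega(\kappa)$ \cite{LFDJ} & $\Theta(\kappa)$\\
iterations for $|\nabla\Phi(x^k)|\le\varepsilon$ & $O(\kappa^2\varepsilon^{-2})$ \cite{LJJ} & $\Omega(\kappa\varepsilon^{-2})$ \cite{MDLM} & $\Theta(\kappa^{3/2}\varepsilon^{-2})$\\
\hline
\end{tabular}
\medskip
\caption{Dependence on $\kappa$ for simultaneous GDA with constant stepsizes.}\label{tab}
\end{table}

\subsubsection{Two-timescale GDA}
The analysis in \cite{LJJ} uses $\beta=1/L$ and $\alpha=1/(16(\kappa+1)^2L)$. It treats GDA as an inexact gradient method on $\Phi$. The maximizer in \eqref{eq:P} is $\kappa$-Lipschitz in $x$ and is tracked at rate $1/\kappa$, which accounts for the factor $\kappa^2$. The same approach covers alternating proximal steps \cite{BB}, convergence of the whole sequence \cite{CZXL}, and nonconvex $g$ \cite{CT}, always with a ratio of order at least $\kappa^2$. Theorem \ref{thm:circle} shows that this cannot be avoided by any argument that also applies to nonconvex $g$.

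The work \cite{LFDJ} shows that a ratio of order $\kappa$ is necessary and sufficient for \emph{local} convergence. In \cite{MDLM} the bound $\kappa^2\varepsilon^{-2}$ is shown to be attained for the stepsizes of \cite{LJJ}, and $\Omega(\kappa\varepsilon^{-2})$ is proved for arbitrary ones. Our quadratic counterexamples are of the type used in these two papers. The instance behind the bound $\Omega(\kappa^{3/2}\varepsilon^{-2})$ is not quadratic.

\subsubsection{Modified schemes}
Better rates are available if the algorithm is changed. Smoothed GDA \cite{ZXSL} adds a proximal anchor, and meets the weaker criterion above in $O(\kappa\varepsilon^{-2})$ iterations \cite{YOLH}. Accelerated multi-loop methods reach the order $\sqrt\kappa\,\varepsilon^{-2}$ up to logarithms \cite{LJJ2,ZYGKH}, which is optimal among first-order methods \cite{LTZJ,ZYGKH}. Our results concern the plain iteration. In Lemma \ref{lem:transient} we use a proximal saddle point, as is done in \cite{ZXSL,YOLH}, but only as a tool of the analysis.

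\subsubsection{Merit functions}
Our method is related to that of Themelis and Patrinos \cite{TP}, who obtained tight stepsize ranges for nonconvex Douglas-Rachford splitting by means of the envelope of \cite{PSB}. We borrow a device from them: the argument of the proximal mapping is taken as the state. As in their work, the merit function can be written as the optimal value of a quadratic model built at that state, and its decrease is proved with a convex combination of two lower bounds for smooth functions.

In the smooth case the resulting function has a classical ancestor. Suppose that $f$ is $C^2$ and $\ell$-hypoconvex in $x$. Along the flow $r\dot x=-\nabla_xf$, $\dot y=\nabla_yf$ one has
\[
\tfrac{d}{dt}f=-r|\dot x|^2+|\dot y|^2
\qquad\text{and}\qquad
\tfrac{d}{dt}\tfrac12\bigl(r|\dot x|^2+|\dot y|^2\bigr)\le\ell|\dot x|^2-\mu|\dot y|^2 .
\]
Hence $\nu f+\frac12(r|\dot x|^2+|\dot y|^2)$ decreases whenever $\ell/r<\nu<\mu$. This is the modified mixed potential that Brayton and Moser \cite{BM} introduced for nonlinear circuits, and the continuous-time argument is in essence theirs. Envelopes in the variable $y$ alone have been used to recast minimax problems as minimization problems \cite{HTWX}. The term in $\dot x$ is what removes the coupling between the two variables from the estimate.

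\subsection{Organization of the paper}
Section \ref{sec:back} fixes the notation and states an inequality for smooth saddle functions. Section \ref{sec:env} defines the envelope and lists its properties. Section \ref{sec:conv} proves convergence and the tightness of the stepsize ratio. Section \ref{sec:compl} contains the matching complexity bounds, and Section \ref{sec:concl} some final comments. Auxiliary proofs are in the Appendix.

\section{Background}\label{sec:back}

\subsection{Notation}
The Euclidean norm is $|\cdot|$, and $[t]_+=\max\{t,0\}$. Points of $\R^n\times\R^m$ are written $z=(x,y)$, and on this space we also use the norm
\[
\|(p,q)\|^2:=|p|^2/\alpha+|q|^2/\beta .
\]
The limiting subdifferential is denoted by $\partial$. A function is \emph{level bounded} if all its sublevel sets are bounded. In the examples we identify $\C$ with $\R^2$. Constants hidden in $O(\cdot)$ in Section \ref{sec:compl} are absolute, unless stated otherwise.

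\subsection{Smoothness and hypoconvexity}
A function is \emph{$L$-smooth} if its gradient is $L$-Lipschitz. It is \emph{$\ell$-hypoconvex} if it becomes convex when $\frac\ell2|\cdot|^2$ is added. Every $L$-smooth function is $L$-hypoconvex. For $\beta\in(0,2/L)$ we set
\[
\rho:=\frac{2-\beta L}{2+\beta L}\in(0,1).
\]

\begin{lem}[Two-point bounds for saddle functions]\label{lem:two}
Let $f$ be $L$-smooth on $\R^n\times\R^m$, $\ell$-hypoconvex in $x$ and $\mu$-strongly concave in $y$. Given $z$ and $z'$, let $(p,q)=z'-z$ and $(d_x,d_y)=\nabla f(z')-\nabla f(z)$. Then:
\begin{enumerate}
\item[(i)] $\ip{d_y}{q}-\ip{d_x}{p}\le\ell|p|^2-\mu|q|^2$.
\item[(ii)] If $\beta\in(0,2/L)$, $\tilde x\in\{x,x'\}$ and $e=\nabla_yf(z')-\nabla_yf(\tilde x,y)$, then
\[
\ip{d_y}{q}-\ip{d_x}{p}+\tfrac\beta2|e|^2\le\Bigl(\ell+\tfrac{2\beta L^2}{2-\beta L}\Bigr)|p|^2-\rho\mu|q|^2 .
\]
\end{enumerate}
\end{lem}
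\begin{proof}
See the Appendix.
\end{proof}

\subsection{Proximal mapping}
For a proper, lower semicontinuous (lsc) and convex function $g$, the mapping $\prox_{\alpha g}(s)=\argmin\{g+\frac1{2\alpha}|\cdot-s|^2\}$ is nonexpansive. Moreover, $x=\prox_{\alpha g}(s)$ if and only if $(s-x)/\alpha\in\partial g(x)$. Consequently the mapping
\[
P(s_x,s_y):=\bigl(\prox_{\alpha g}(s_x),\,\prox_{\beta h}(s_y)\bigr)
\]
is nonexpansive for $\|\cdot\|$.

\section{Descent-ascent envelope}\label{sec:env}

Except in Theorem \ref{thm:circle}, we work under the following hypotheses.

\begin{ass}[Requirements for problem \eqref{eq:P}]\label{ass}
\leavevmode
\begin{enumerate}
\item[(i)] $f:\R^n\times\R^m\to\R$ is $L$-smooth, $\ell$-hypoconvex in $x$ with $\ell\in[0,L]$, and $\mu$-strongly concave in $y$ with $\mu\in(0,L]$.
\item[(ii)] $g$ and $h$ are proper, lsc and convex.
\item[(iii)] $\inf\Phi>-\infty$.
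\end{enumerate}
\end{ass}

The value $\ell=L$ is always valid. The function $f(x,\cdot)-h$ has a unique maximizer $y^\star(x)$, which is $\kappa$-Lipschitz in $x$. By Danskin's theorem, $\partial\Phi(x)=\nabla_xf(x,y^\star(x))+\partial g(x)$; see \cite{LJJ,BB}. We call $x$ \emph{stationary} if $0\in\partial\Phi(x)$.

As state of the algorithm we take the argument $s=(s_x,s_y)$ of the proximal mappings, so that \eqref{GDA} becomes
\[
z=P(s),\qquad s^+=\bigl(x-\alpha\nabla_xf(z),\ y+\beta\nabla_yf(\tilde x,y)\bigr).
\]
Any initial point $z^0$ produces a state $s^1$ with $z^1=P(s^1)$, so this is no restriction. The state provides the subgradients $\xi:=(s_x-x)/\alpha\in\partial g(x)$ and $\zeta:=(s_y-y)/\beta\in\partial h(y)$. Therefore
\[
u:=\nabla_xf(z)+\xi\qquad\text{and}\qquad v:=\nabla_yf(z)-\zeta
\]
are a subgradient of $K(\cdot,y)$ at $x$ and a supergradient of $K(x,\cdot)$ at $y$, respectively. Both are Lipschitz functions of $s$. We measure them by the \emph{residuals}
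\[
W(s):=\alpha|u|^2+\beta|v|^2\qquad\text{and}\qquad R(s):=|u|^2+\kappa|v|^2 .
\]
When $g=h=0$, we simply have $s=z$ and $(u,v)=\nabla f(z)$.

For a parameter $\nu\in(0,\mu)$, the \emph{descent-ascent envelope} is
\begin{equation}\label{eq:E}
\E(s):=\max_{p,q}\Bigl\{K(z)+\ip up+\ip vq-\tfrac{\beta\nu}2\|(p,q)\|^2\Bigr\}
=K(z)+\frac{W(s)}{2\beta\nu}.
\end{equation}
For $p=0$, the model in braces is a quadratic majorant of $K(x,y+q)$.

\subsection{Properties}
We begin with regularity, and then relate $\E$ to the cost $\Phi$.

\begin{prop}[Continuity]\label{prop:cont}
The envelope is real valued and locally Lipschitz. There is a constant $c$ such that all elements of $\partial\E(s)$ have norm at most $c\sqrt{W(s)}$, for every $s$.
\end{prop}
\begin{proof}
See the Appendix.
\end{proof}

\begin{prop}[Sandwiching property]\label{prop:sand}
For all $s$ and all $\bar x\in\R^n$:
\begin{enumerate}
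\item[(i)] $\E(s)\ge\Phi(x)+\frac1{2\beta}\bigl(\frac1\nu-\frac1\mu\bigr)W(s)$.
\item[(ii)] $\E(s)\le\Phi(\bar x)+\ip{u}{x-\bar x}+\frac\ell2|x-\bar x|^2+\frac1{2\beta\nu}W(s)$.
\end{enumerate}
\end{prop}
\begin{proof}
Strong concavity gives $\Phi(x)\le K(z)+|v|^2/(2\mu)\le K(z)+W(s)/(2\beta\mu)$, which proves (i). Hypoconvexity gives $\Phi(\bar x)\ge K(\bar x,y)\ge K(z)+\ip u{\bar x-x}-\frac\ell2|\bar x-x|^2$, which proves (ii).
\end{proof}

\begin{prop}[Residuals and stationarity]\label{prop:stat}
For all $s$:
\begin{enumerate}
\item[(i)] $|y-y^\star(x)|\le|v|/\mu$ and $\dist(0,\partial\Phi(x))\le|u|+\kappa|v|$.
\item[(ii)] The minimizer $\hat x$ of $\Phi+L|\cdot-x|^2$ satisfies $\dist(0,\partial\Phi(\hat x))\le2L|x-\hat x|\le2\sqrt{R(s)}$.
\end{enumerate}
\end{prop}
\begin{proof}
See the Appendix.
\end{proof}

\begin{thm}[Exactness and level boundedness]\label{thm:exact}
The following hold.
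\begin{enumerate}
\item[(i)] A point $x$ is stationary if and only if it is the first component of $P(s)$ for some $s$ with $W(s)=0$. In this case $\E(s)=\Phi(x)$.
\item[(ii)] $\inf\E\ge\inf\Phi$, with equality if $\Phi$ has a minimizer.
\item[(iii)] If $\Phi$ is level bounded, then so is $\E$.
\end{enumerate}
\end{thm}
\begin{proof}
By the definition of $u$ and $v$,
\begin{equation}\label{eq:s}
s=z+\bigl(\alpha(u-\nabla_xf(z)),\ \beta(\nabla_yf(z)-v)\bigr).
\end{equation}
If $W(s)=0$, then $x$ is stationary and $y=y^\star(x)$ by Proposition \ref{prop:stat}(i), so that $\E(s)=\Phi(x)$. Conversely, let $x$ be stationary. Then \eqref{eq:s} with $z=(x,y^\star(x))$ and $u=v=0$ defines a state with $P(s)=z$ and $W(s)=0$. This proves (i), and (ii) follows from Proposition \ref{prop:sand}(i).

On a sublevel set of $\E$, Proposition \ref{prop:sand}(i) bounds $x$, $u$ and $v$. Proposition \ref{prop:stat}(i) then bounds $y$, and \eqref{eq:s} bounds $s$.
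\end{proof}

\section{Convergence of gradient descent-ascent}\label{sec:conv}

Neither $\Phi$ nor $W$ needs to decrease along the iterates. The next result shows that the envelope does.

\begin{thm}[Sufficient decrease on the envelope]\label{thm:SD}
Suppose that Assumption \ref{ass} holds. Let $\beta\in(0,2/L)$ and $\alpha\le\beta$ satisfy
\begin{equation}\label{eq:ratio}
r>\frac{\Lambda}{\rho\mu},\qquad\text{where}\quad\Lambda:=\ell+2\beta L^2+\frac{2\beta L^2}{2-\beta L}.
\end{equation}
Set $\sigma:=\frac12(\rho\mu-\Lambda/r)$ and $\nu:=\rho\mu-\frac12\alpha L^2-\sigma$. Then $0<\sigma\le\nu<\mu$, and every simultaneous or alternating update $s\mapsto s^+$ satisfies
\begin{equation}\label{eq:SD}
\E(s)-\E(s^+)\ge\frac{\sigma}{2\nu}\,W(s).
\end{equation}
\end{thm}

\begin{proof}
We have $\sigma>0$ by \eqref{eq:ratio}, and
\begin{equation}\label{eq:nu}
(\nu-\sigma)r=\Lambda-\tfrac12\beta L^2>0,
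\qquad
\beta\nu\le\beta L\rho=\frac{\beta L(2-\beta L)}{2+\beta L}\le\frac12 .
\end{equation}
Let $p,q,d_x,d_y,e$ be as in Lemma \ref{lem:two} with $z'=z^+$. Set
\[
\delta:=\nabla_yf(\tilde x,y)-\nabla_yf(z)=d_y-e,\qquad j_x:=\xi^+-\xi,\qquad j_y:=\zeta^+-\zeta .
\]
Convexity of $g$ and $h$ gives $\ip{j_x}p\ge0$ and $\ip{j_y}q\ge0$. The update says that $\xi^+=-\nabla_xf(z)-p/\alpha$ and $\zeta^+=\nabla_yf(\tilde x,y)-q/\beta$. Hence
\begin{equation}\label{eq:uv}
u=-\tfrac p\alpha-j_x,\qquad v=\tfrac q\beta+j_y-\delta,\qquad u^+=-\tfrac p\alpha+d_x,\qquad v^+=\tfrac q\beta+e .
\end{equation}
We estimate the two terms of \eqref{eq:E} separately.

\smallskip\noindent$\bullet$ \emph{The residual.}
Let $J:=\alpha|j_x|^2+\beta|j_y-\delta|^2$. Expanding the squares in \eqref{eq:uv} and using $e+\delta=d_y$, we obtain
\[
\tfrac12\bigl(W(s^+)-W(s)\bigr)=\ip{d_y}q-\ip{d_x}p+\tfrac\beta2|e|^2+\tfrac\alpha2|d_x|^2-\ip{j_x}p-\ip{j_y}q-\tfrac12J .
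\]
Lemma \ref{lem:two}(ii) and the bound $|d_x|^2\le L^2(|p|^2+|q|^2)$ then give
\begin{equation}\label{eq:W}
\tfrac12\bigl(W(s^+)-W(s)\bigr)\le\bigl(\Lambda-2\beta L^2+\tfrac{\alpha L^2}2\bigr)|p|^2-\bigl(\rho\mu-\tfrac{\alpha L^2}2\bigr)|q|^2-\ip{j_y}q-\tfrac12J .
\end{equation}

\noindent$\bullet$ \emph{The saddle function.}
Smoothness in $x$, strong concavity in $y$, and convexity of $g$ and $h$ give
\begin{align*}
K(x^+,y)-K(z)&\le\ip{\nabla_xf(z)+\xi^+}p+\tfrac L2|p|^2=\bigl(\tfrac L2-\tfrac1\alpha\bigr)|p|^2,\\
K(z^+)-K(x^+,y)&\le\ip{\nabla_yf(x^+,y)-\zeta}q-\tfrac\mu2|q|^2\\
&\le\tfrac1\beta|q|^2+\ip{j_y}q+L|p||q|-\tfrac\mu2|q|^2 .
\end{align*}
Note that $L|p||q|-\frac\mu2|q|^2\le\frac{L^2}{2\mu}|p|^2$ and $\frac L2\le\frac{L^2}{2\mu}$. Since $\nu\le\mu$ and $\beta\nu\le1$, it follows that
\begin{equation}\label{eq:K}
\beta\nu\bigl(K(z^+)-K(z)\bigr)\le(\beta L^2-\nu r)|p|^2+\nu|q|^2+\ip{j_y}q .
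\end{equation}

Now add \eqref{eq:W} and \eqref{eq:K}. The coefficient of $|q|^2$ is $-\sigma$. Since $\alpha\le\beta$, that of $|p|^2$ is at most $\Lambda-\frac12\beta L^2-\nu r$, which equals $-\sigma r$ by \eqref{eq:nu}. As $\beta\sigma\le\frac12$, we arrive at
\[
\beta\nu\bigl(\E(s^+)-\E(s)\bigr)\le-\beta\sigma\|(p,q)\|^2-\tfrac12J\le-\beta\sigma\bigl(\|(p,q)\|^2+J\bigr).
\]
Finally, $W(s)\le2\|(p,q)\|^2+2J$ by \eqref{eq:uv}, and \eqref{eq:SD} follows.
\end{proof}

\begin{rem}[Simpler bounds]\label{rem:simple}
For $\beta=1/L$ and $\ell=L$ we have $\rho=1/3$ and $\Lambda=5L$, so that \eqref{eq:ratio} reads $r>15\kappa$. The choice $r=16\kappa$ gives $\sigma=\mu/96$ and $\nu=7\mu/24$. Then $R\le W/\alpha$ and $\E(s^0)\le\Phi(x^0)+2R(s^0)/L$. Summing \eqref{eq:SD} yields, for both schemes,
\[
\min_{k<N}R(s^k)\le\frac{896\,\kappa}{N}\Bigl(L\bigl(\Phi(x^0)-\inf\Phi\bigr)+2R(s^0)\Bigr).
\]
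\end{rem}

\begin{thm}[Subsequential convergence]\label{thm:subseq}
Under the hypotheses of Theorem \ref{thm:SD}, the iterates of either scheme have the following properties.
\begin{enumerate}
\item[(i)] The sequence $W(s^k)$ is summable, and $\dist(0,\partial\Phi(x^k))\to0$.
\item[(ii)] Every cluster point of $(z^k)$ has the form $(\bar x,y^\star(\bar x))$, with $\bar x$ stationary and $\Phi(\bar x)=\lim_k\E(s^k)$.
\item[(iii)] If $\Phi$ is level bounded, then $(s^k)$ and $(z^k)$ are bounded.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\E\ge\inf\Phi$, summing \eqref{eq:SD} and applying Proposition \ref{prop:stat}(i) proves (i). If a subsequence of $(z^k)$ converges, then by \eqref{eq:s} the corresponding states converge to some $\bar s$, and $W(\bar s)=0$. Claim (ii) follows from Theorem \ref{thm:exact}(i) and the continuity of $\E$. Claim (iii) follows from Theorem \ref{thm:exact}(iii).
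\end{proof}

For convergence of the whole sequence we use \cite[Thm.~2.9]{ABS}, in the following form. Let $F$ be continuous and semialgebraic, and let $(s^k)$ be bounded. Suppose that, for some $c_1,c_2>0$ and all $k$,
\[
F(s^k)-F(s^{k+1})\ge c_1|s^{k+1}-s^k|^2\qquad\text{and}\qquad\dist(0,\partial F(s^{k+1}))\le c_2|s^{k+1}-s^k| .
\]
Then $(s^k)$ converges.

\begin{thm}[Global convergence]\label{thm:global}
In addition to the hypotheses of Theorem \ref{thm:SD}, suppose that $\Phi$ is level bounded and that $f,g,h$ are semialgebraic. Then $(z^k)$ converges to $(\bar x,y^\star(\bar x))$ for some stationary point $\bar x$.
\end{thm}
\begin{proof}
The envelope is semialgebraic, by the Tarski-Seidenberg theorem. We have $s^+-s=(-\alpha u,\beta(v+\delta))$ with $|\delta|\le L|p|\le\alpha L|u|$. Hence $|s^+-s|$ and $\sqrt{W(s)}$ are within constant factors of each other, and \eqref{eq:SD} gives the first condition above. Since $\sqrt W$ is Lipschitz, $\sqrt{W(s^+)}$ is also bounded by a multiple of $|s^+-s|$. Proposition \ref{prop:cont} then gives the second condition. Theorem \ref{thm:subseq} supplies boundedness and identifies the limit.
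\end{proof}

\subsection{Tightness of the stepsize ratio}
We say that a scheme \emph{fails} for $(\alpha,\beta)$ if $\inf_kR(s^k)>0$ for some problem satisfying Assumption \ref{ass} and some starting point.

\begin{thm}[Necessary conditions]\label{thm:nec}
Both schemes fail if $\beta\ge2/L$. Moreover, let $a\in[0,\ell]$ satisfy $a<L-\mu$. Then:
\begin{enumerate}
\item[(i)] The simultaneous scheme fails if $r\le\bigl(a+\beta L(L-a-\mu)\bigr)/\mu$.
\item[(ii)] The alternating scheme fails if $r\le a(1-\beta\mu)/\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $g=h=0$. For $\beta\ge2/L$ it suffices to take $f=-\frac L2y^2$. For the other claims let $x,y\in\C$ and
\begin{equation}\label{eq:quad}
f(x,y)=-\tfrac a2|x|^2+b\ip xy-\tfrac\mu2|y|^2,\qquad b^2=(L-a)(L-\mu).
\end{equation}
The Hessian has eigenvalues $-L$ and $L-a-\mu\in(0,L)$, and $\Phi(x)=\frac{L(L-a-\mu)}{2\mu}|x|^2$. Thus Assumption \ref{ass} holds.

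Each scheme multiplies $(x,y)$ by a real $2\times2$ matrix. Its determinant is
\[
1+\alpha a-\beta\mu+\alpha\beta L(L-a-\mu)
\qquad\text{or}\qquad
(1+\alpha a)(1-\beta\mu),
\]
for the simultaneous and the alternating scheme, respectively. Under the stated conditions it is at least $1$, so there is an eigenvalue $\lambda\in\C$ with $|\lambda|\ge1$. Starting from an eigenvector we get $R(z^k)=|\lambda|^{2k}R(z^0)$, and $R(z^0)>0$ because the Hessian is invertible.
\end{proof}

Letting $\beta\to0$ in \eqref{eq:ratio} and in Theorem \ref{thm:nec} gives the following.

\begin{thm}[Tightness]\label{thm:tight}
Fix the ratio $r$, and consider either scheme.
\begin{enumerate}
\item[(i)] If $r>\max\{1,\ell/\mu\}$, then Theorem \ref{thm:subseq} applies for all sufficiently small $\beta$.
\item[(ii)] If $r<\min\{\ell/\mu,\kappa-1\}$, then the scheme fails for all sufficiently small $\beta$. The simultaneous scheme fails for every $\beta$.
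\end{enumerate}
In particular, the critical ratio for small stepsizes equals $\ell/\mu$ when $\mu\le\ell<L-\mu$, and lies in $[\kappa-1,\kappa]$ when $\ell=L$.
\end{thm}

The convexity of $g$ entered Theorem \ref{thm:SD} through $\ip{j_x}p\ge0$. Without it, the classical order $\kappa^2$ is the correct one.

\begin{thm}[Necessity of $\kappa^2$ for nonconvex $g$]\label{thm:circle}
Let $\beta\mu\le1$ and $r\le\kappa(\kappa-1)$. Let $f$ be as in \eqref{eq:quad} with $a=0$, let $h=0$, and let $g$ be the indicator function of the unit circle. Then the simultaneous scheme has a trajectory along which $|\nabla_yf|$ is constant and nonzero.
\end{thm}
\begin{proof}
Set $\theta=1-\beta\mu\in[0,1)$, and note that $b^2/\mu^2=\kappa(\kappa-1)\ge r$. Consider the equation
\[
|e^{i\omega}-\theta|^2=\alpha\beta b^2(2\cos\omega-\theta).
\]
Its left-hand side is the smaller one at $\omega=0$ and the larger one at $\omega=\pi/2$. So it has a root $\omega\in(0,\pi/2)$, at which $2\cos\omega>\theta$. Let $x^k=e^{ik\omega}$ and $y^k=\beta b\,x^k/(e^{i\omega}-\theta)$. Then $y^{k+1}=\theta y^k+\beta bx^k$ and
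\[
x^k-\alpha by^k=x^k\Bigl(1-\frac{e^{-i\omega}-\theta}{2\cos\omega-\theta}\Bigr)=\frac{x^{k+1}}{2\cos\omega-\theta},
\]
whose projection onto the circle is $x^{k+1}$. Thus $(x^k,y^k)$ is a trajectory, and $\nabla_yf(z^k)=(e^{i\omega}-1)y^k/\beta$.
\end{proof}

\section{Complexity of gradient descent-ascent}\label{sec:compl}

In this section we consider the simultaneous scheme and take $\ell=L$. The quality of a starting point $z^0$ with $x^0\in\dom g$ is measured by the \emph{initial gap}
\[
\Delta:=\Phi(x^0)-\inf\Phi+\mu|y^0-y^\star(x^0)|^2 .
\]
If $\Delta=0$ then $z^0$ is a fixed point, so we assume $\Delta>0$. We abbreviate $W_k=W(s^k)$ and $\E_k=\E(s^k)$.

\subsection{Upper bounds}
Let $\beta=1/L$ and $r\ge30\kappa$. The constants of Theorem \ref{thm:SD} are then $\sigma=\frac\mu6-\frac{5L}{2r}\ge\frac\mu{12}$ and $\nu=\frac\mu6+\frac{2L}r\le\frac\mu3$. Therefore
\begin{equation}\label{eq:const}
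\E_k-\E_{k+1}\ge\tfrac18W_k\qquad\text{and}\qquad\tfrac1{2\beta\nu}\le3\kappa .
\end{equation}
The initial value of $\E-\inf\Phi$ can exceed $\Delta$ by a power of $\kappa$. The next lemma shows that this excess disappears before $x$ has time to move far.

\begin{lem}[Initial transient]\label{lem:transient}
There is an absolute constant $C$ with the following property. If Assumption \ref{ass} holds, $\beta=1/L$, and $r\ge C\kappa\log(2\kappa)$ is an integer, then $\E_r-\inf\Phi=O(\Delta)$.
\end{lem}
\begin{proof}
We take $C$ large enough that $r\ge30\kappa$. Note that $\alpha L=1/r$.

\smallskip\noindent$\bullet$ \emph{The iteration is almost nonexpansive.}
Let $S(z):=(x-\alpha\nabla_xf(z),\,y+\beta\nabla_yf(z))$, so that $s^{k+1}=S(z^k)$. By Lemma \ref{lem:two}(ii) with $\tilde x=x$,
\begin{align*}
\|S(z')-S(z)\|^2&\le\|(p,q)\|^2+6L|p|^2-\tfrac{2\mu}3|q|^2+\tfrac Lr\bigl(|p|^2+|q|^2\bigr)\\
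&\le\bigl(1+\tfrac7r\bigr)\|(p,q)\|^2 .
\end{align*}
Hence $S$ and $P\circ S$ are $(1+4/r)$-Lipschitz for $\|\cdot\|$.

\smallskip\noindent$\bullet$ \emph{The iterates stay near a proximal saddle point.}
Let $\hat z=(\hat x,\hat y)$ be the saddle point of the strongly convex-concave function $K(x,y)+L|x-x^0|^2$. Then $\hat y=y^\star(\hat x)$, and
\[
\Phi(\hat x)+L|\hat x-x^0|^2\le K(x^0,\hat y)\le\Phi(x^0)-\tfrac\mu2|\hat y-y^\star(x^0)|^2 .
\]
It follows that $L|\hat x-x^0|^2\le\Delta$ and $\mu|\hat y-y^0|^2\le4\Delta$. With $D:=\sqrt{r\Delta}$, this gives $\|z^0-\hat z\|\le2D$. The optimality conditions of $\hat z$ read $\hat z=P\bigl(S(\hat z)-(\tfrac2r(\hat x-x^0),0)\bigr)$, so that $\|P(S(\hat z))-\hat z\|\le2D/r$. Therefore
\[
\|z^{k+1}-\hat z\|\le\bigl(1+\tfrac4r\bigr)\|z^k-\hat z\|+\tfrac{2D}r ,
\]
and $\|z^k-\hat z\|\le\frac52e^4D\le C_0D$ for all $k\le r$, where $C_0:=140$. In particular, $W_1=\|S(z^1)-S(z^0)\|^2=O(r\Delta)$.

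\smallskip\noindent$\bullet$ \emph{The excess decays.}
Let $E_k:=\E_k-\Phi(\hat x)-\frac12C_0^2\Delta$. For $1\le k\le r$ we have $L|x^k-\hat x|^2\le C_0^2\Delta$ and $\ip{u^k}{x^k-\hat x}\le C_0D\sqrt{W_k}$. Proposition \ref{prop:sand}(ii) with $\bar x=\hat x$ and \eqref{eq:const} give
\[
E_k\le C_0\sqrt{r\Delta W_k}+3\kappa W_k .
\]
Thus $E_1=O(r^2\Delta)$. Moreover, if $E_k>H>0$, then $W_k\ge\min\{H/(6\kappa),\,H^2/(4C_0^2r\Delta)\}$. By \eqref{eq:const}, the number of indices $k\le r$ with $E_k\in(H,2H]$ is therefore at most
\[
1+48\kappa+32C_0^2r\Delta/H .
\]
Sum this over $H=2^jH_0$, where $H_0:=128C_0^2\Delta$ and $j\ge0$. Only $O(\log r)$ values of $j$ occur, so at most $O(\kappa\log r)+r/2$ indices $k\le r$ satisfy $E_k>H_0$. If $C$ is large enough, this number is smaller than $r$. As $E_k$ is nonincreasing, we conclude that $E_r\le H_0$. The claim follows because $\Phi(\hat x)-\inf\Phi\le\Delta$.
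\end{proof}

\begin{thm}[Complexity]\label{thm:upper}
Under the hypotheses of Lemma \ref{lem:transient},
\[
\sum_{k\ge2r}R(s^k)=O(rL\Delta)
\qquad\text{and}\qquad
\sum_{k\ge2r}\dist^2\bigl(0,\partial\Phi(x^k)\bigr)=O\Bigl(\Bigl(r+\frac{\kappa^3}r\Bigr)L\Delta\Bigr).
\]
In particular, for every $\varepsilon>0$:
\begin{enumerate}
\item[(i)] With $r=\lceil2C\kappa^{3/2}\rceil$, some $k=O\bigl(\kappa^{3/2}(1+L\Delta/\varepsilon^2)\bigr)$ satisfies $\dist(0,\partial\Phi(x^k))\le\varepsilon$.
\item[(ii)] With $r=\lceil C\kappa\log(2\kappa)\rceil$, some $k=O\bigl(\kappa\log(2\kappa)(1+L\Delta/\varepsilon^2)\bigr)$ satisfies $R(s^k)\le\varepsilon^2$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:transient} and \eqref{eq:const} give $\sum_{k\ge r}W_k=O(\Delta)$. Since $|u|^2\le R\le W/\alpha=rLW$, the first bound follows, and also $\sum_{k\ge r}|u^k|^2=O(rL\Delta)$.

A better estimate holds for $v$. In the simultaneous scheme $\delta=0$, so $v=q/\beta+j_y$ by \eqref{eq:uv}. Moreover, $|p|\le\alpha|u|$ because the proximal mapping is nonexpansive. Inequality \eqref{eq:W} thus implies
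\[
\tfrac12(W_{k+1}-W_k)\le4L|p|^2-\tfrac\mu4|q|^2-\tfrac\beta2|j_y|^2\le\tfrac4rW_k-\tfrac{\mu\beta^2}8|v^k|^2 .
\]
Choose $k_1\in[r,2r)$ with $W_{k_1}=O(\Delta/r)$, and sum over $k\ge k_1$. This gives $\sum_{k\ge2r}|v^k|^2=O(\kappa L\Delta/r)$. The second bound now follows from Proposition \ref{prop:stat}(i). The choice in (i) is admissible because $\log(2\kappa)\le2\sqrt\kappa$.
\end{proof}

With $D_y:=|y^0-y^\star(x^0)|$, the leading term in (i) is $\bigl(\kappa^{3/2}L(\Phi(x^0)-\inf\Phi)+\kappa^{1/2}L^2D_y^2\bigr)/\varepsilon^2$. Both summands are smaller than their counterparts in \cite{LJJ} by at least a factor of order $\sqrt\kappa$. By Proposition \ref{prop:stat}(ii), the iterate in (ii) lies within distance $\varepsilon/L$ of a $2\varepsilon$-stationary point of $\Phi$.

\begin{rem}[Merely concave problems]
Suppose that $f$ is only concave in $y$, and that $\dom h$ contains $y^0$ and has finite diameter $D_h$. Apply Theorem \ref{thm:upper}(ii), with tolerance $\varepsilon/2$, to $f-\frac\mu2|y-y^0|^2$ with $\mu=\varepsilon/(2D_h)$. It produces a point at which $K$ has a subgradient in $x$ and a supergradient in $y$ of norm at most $\varepsilon$. For fixed problem data this takes $O(\varepsilon^{-3}\log\frac1\varepsilon)$ iterations, compared with $O(\varepsilon^{-4})$ for the regularized GDA of \cite{XZXL}.
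\end{rem}

\subsection{Tightness of the complexity}
By Theorems \ref{thm:nec} and \ref{thm:tight}, the simultaneous scheme fails unless $\beta<2/L$ and $r\ge\kappa-1$. For all remaining stepsizes, the two terms $r$ and $\kappa^3/r$ in Theorem \ref{thm:upper} reflect two actual obstructions. If $r$ is large, then $x$ moves slowly. If $r$ is small, then a slow descent can sustain a resonant oscillation that keeps $\nabla\Phi$ large.

\begin{thm}[Lower bounds]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Let $\kappa\ge2$, $0<\varepsilon^2\le cL\Delta$, $\beta\le2/L$ and $r\ge\kappa-1$. For each of the two statements below there are a problem satisfying Assumption \ref{ass}, with $g=h=0$, $n\le3$ and $m\le2$, and a starting point with initial gap at most $\Delta$, for which it is true:
\begin{enumerate}
\item[(i)] $|\nabla\Phi(x^k)|>\varepsilon$ for all $k\le c\,\kappa^{3/2}L\Delta/\varepsilon^2$.
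\item[(ii)] $R(z^k)>\varepsilon^2$ for all $k\le c\,\kappa L\Delta/\varepsilon^2$.
\end{enumerate}
\end{thm}

\begin{proof}
After dividing $f$ by $L$ we may assume that $L=1$. Then $\mu=1/\kappa$ and $\alpha\le4\mu$. Fix once and for all a smooth, compactly supported map $\chi:\C\to\C$ with $\chi(y)=y$ for $|y|\le1$. Let $M\ge1$ bound the norms of $\chi$, $D\chi$ and $D^2\chi$, and set $\kappa_0:=2^{18}M^4$.

\smallskip\noindent$\bullet$ \emph{A slow descent.}
Let $F(x)=x^2/2$ for $|x|\le2\varepsilon$, and $F(x)=2\varepsilon|x|-2\varepsilon^2$ otherwise. Take $f=F(x)-\frac\mu2y^2$, $y^0=0$, and $x^0>0$ with $F(x^0)=\Delta$. Then $|\nabla\Phi(x^k)|=2\varepsilon$ and $R(z^k)=4\varepsilon^2$ for all $k\le(\Delta-2\varepsilon^2)/(4\alpha\varepsilon^2)$. This proves (ii). It also proves (i) if $\alpha\le\kappa^{-3/2}$ or $\kappa\le\kappa_0$. From now on we therefore assume that $\kappa>\kappa_0$ and $\alpha>\kappa^{-3/2}$, so that $r<2\kappa^{3/2}$.

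\smallskip\noindent$\bullet$ \emph{A resonant instance.}
Let $b:=1/4$, and define $\omega\in(0,\pi)$ by $2\sin(\omega/2)=b\sqrt{\alpha\beta}$. Then
\begin{equation}\label{eq:omega}
(e^{i\omega}-1)^2=-\alpha\beta b^2e^{i\omega}\qquad\text{and}\qquad\omega^2\le\alpha\beta/4 .
\end{equation}
Set
\begin{gather*}
A:=\frac{128\,\varepsilon\sqrt r}{\kappa},\qquad B:=2MA,\qquad\eta:=(2\mu-\alpha b^2)A\in(0,2\mu A],\\
\lambda:=8M\sqrt\mu\,A,\qquad G:=\frac{\lambda\omega}\alpha,\qquad T:=\frac{\Delta}{2G}.
\end{gather*}
The bounds on $r$ and $\kappa$ imply
\begin{equation}\label{eq:sizes}
MA\le8\varepsilon,\qquad\lambda^2=2^{20}M^2\varepsilon^2r/\kappa^3,\qquad G^2\le\lambda^2r/4=O(\varepsilon^2).
\end{equation}
Let $F(0)=0$ and $F'(t)=-G+\min\{G,\frac14[t-T]_+\}$. For $x=(t,w)\in\R\times\C$ and $y\in\C$, define
\[
f(x,y):=F(t)+b\ip wy-\mu|y|^2+\psi(t,y),\qquad\psi(t,y):=\eta\,\ip{e^{it/\lambda}}{B\chi(y/B)} .
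\]
Direct differentiation gives
\[
|\psi|\le4M^2\mu A^2,\quad|\nabla_y\psi|\le2M\mu A,\quad|\nabla^2_{yy}\psi|\le\mu,\quad|\partial_t\nabla_y\psi|\le\tfrac{\sqrt\mu}4,\quad|\partial_t^2\psi|\le\tfrac1{16}.
\]
Hence $f$ is $\mu$-strongly concave in $y$, and $\nabla f$ is Lipschitz with modulus at most $\frac14+\frac14+3\mu+\frac{\sqrt\mu}4+\frac1{16}\le1$. Furthermore,
\begin{equation}\label{eq:Phi}
\Bigl|\Phi(x)-F(t)-\frac{b^2|w|^2}{4\mu}\Bigr|\le4M^2\mu A^2
\qquad\text{and}\qquad
\Bigl|y^\star(x)-\frac{bw}{2\mu}\Bigr|\le MA .
\end{equation}
In particular $\Phi$ is bounded below, and Assumption \ref{ass} holds.

\smallskip\noindent$\bullet$ \emph{An exact trajectory.}
Consider the points
\[
t^k=k\lambda\omega,\qquad w^k=-\frac{\alpha bA}{e^{i\omega}-1}\,e^{ik\omega},\qquad y^k=Ae^{ik\omega}.
\]
Since $|y^k|<B$, near these points $\psi=\eta\ip{e^{it/\lambda}}y$. As $y^k$ is a real multiple of $e^{it^k/\lambda}$, we have $\partial_t\psi(t^k,y^k)=0$. So, as long as $t^k\le T$,
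\begin{align*}
-\alpha\,\partial_tf(z^k)&=\alpha G=t^{k+1}-t^k,\\
-\alpha\nabla_wf(z^k)&=-\alpha by^k=w^{k+1}-w^k,\\
\beta\nabla_yf(z^k)&=\beta\bigl(bw^k-\alpha b^2y^k\bigr)=-\frac{\alpha\beta b^2e^{i\omega}}{e^{i\omega}-1}\,y^k=y^{k+1}-y^k,
\end{align*}
where the last equality is \eqref{eq:omega}. These points are thus the iterates of GDA for all $k\le T/(\lambda\omega)$. By \eqref{eq:omega} and \eqref{eq:sizes},
\[
\frac T{\lambda\omega}=\frac{\alpha\Delta}{2\lambda^2\omega^2}\ge\frac{2\Delta}{\beta\lambda^2}\ge\frac{\Delta}{\lambda^2}\ge\frac{\kappa^{3/2}\Delta}{2^{21}M^2\varepsilon^2}.
\]

\noindent$\bullet$ \emph{Gradient and initial gap.}
We have $|w^k|=A/\sqrt r$, so $b|w^k|/(2\mu)=16\varepsilon$. By \eqref{eq:sizes} and \eqref{eq:Phi}, $8\varepsilon\le|y^\star(x^k)|\le24\varepsilon$. Therefore
\[
|\nabla\Phi(x^k)|\ge|\nabla_w\Phi(x^k)|=b\,|y^\star(x^k)|\ge2\varepsilon .
\]
Finally, $F(0)-\inf F=GT+2G^2=\Delta/2+O(\varepsilon^2)$. The same estimates show that all other contributions to the initial gap are $O(\varepsilon^2)$. The gap is thus at most $\Delta$ if $c$ is small enough.
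\end{proof}

\section{Conclusive remarks}\label{sec:concl}

For nonconvex-strongly concave problems, GDA converges globally as soon as the stepsize ratio is a sufficiently large multiple of $\kappa$, and no smaller order is possible. The ratio that makes $\nabla\Phi$ small fastest is larger, of order $\kappa^{3/2}$, and the complexity of the simultaneous scheme is $\Theta(\kappa^{3/2}L\Delta\varepsilon^{-2})$. The upper bounds come from an envelope that depends on the residuals of both players and does not track the maximizer $y^\star(x)$.

Some finer points are not settled here. When $\beta L$ is not small, our sufficient and necessary ratios agree in order for $\ell=L$, but not in the constant. The bounds for the residual $R$ in Section \ref{sec:compl} differ by a factor $\log(2\kappa)$. For the alternating scheme we have proved convergence, the sharp ratio and the rate in Remark \ref{rem:simple}, but not the analogues of Theorems \ref{thm:upper} and \ref{thm:lower}.

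\appendix
\section{Proofs of Sections \ref{sec:back} and \ref{sec:env}}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $w:=\nabla_yf(x,y')-\nabla_yf(x,y)$ and $w':=\nabla_yf(x',y')-\nabla_yf(x',y)$. A $\mu$-strongly convex and $L$-smooth function exceeds its linearization by at least $\frac\mu2$ times the squared distance. It also exceeds it by at least $\frac1{2L}$ times the squared difference of the gradients \cite[Thm.~2.1.5]{Nes}. For $t\in[0,1]$, consider the convex combinations
\[
Q:=(1-t)\tfrac\mu2|q|^2+\tfrac t{2L}|w|^2\qquad\text{and}\qquad Q':=(1-t)\tfrac\mu2|q|^2+\tfrac t{2L}|w'|^2 .
\]
Bounding $f(x,y')$ and $f(x',y)$ from below by hypoconvexity and from above by concavity, we get
\begin{align*}
f(z')-\ip{\nabla_xf(z')}p-\tfrac\ell2|p|^2&\le f(x,y')\le f(z)+\ip{\nabla_yf(z)}q-Q,\\
f(z)+\ip{\nabla_xf(z)}p-\tfrac\ell2|p|^2&\le f(x',y)\le f(z')-\ip{\nabla_yf(z')}q-Q'.
\end{align*}
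Add the two lines and set $\bar w:=(w+w')/2$. This gives
\begin{equation}\label{eq:app}
\ip{d_y}q-\ip{d_x}p\le\ell|p|^2-(1-t)\mu|q|^2-\tfrac tL|\bar w|^2 .
\end{equation}
The choice $t=0$ proves (i).

For (ii), let $\gamma:=\nabla_yf(x',y)-\nabla_yf(x,y)$ and $\gamma':=\nabla_yf(x',y')-\nabla_yf(x,y')$. Both have norm at most $L|p|$, and $d_y=w'+\gamma=w+\gamma'$. Hence $e=\bar w+(\gamma'+\gamma)/2$ if $\tilde x=x$, and $e=\bar w+(\gamma'-\gamma)/2$ if $\tilde x=x'$. In both cases $|e|\le|\bar w|+L|p|$, and Young's inequality yields
\[
\tfrac\beta2|e|^2\le\tfrac\beta2(1+\rho)|\bar w|^2+\tfrac\beta2\bigl(1+\tfrac1\rho\bigr)L^2|p|^2=\tfrac{1-\rho}L|\bar w|^2+\tfrac{2\beta L^2}{2-\beta L}|p|^2 .
\]
Adding this to \eqref{eq:app} with $t=1-\rho$ proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Since $P$ takes values in $\dom g\times\dom h$, the envelope is real valued. For two states $s$ and $s'$, convexity gives $\ip\xi{x'-x}\le g(x')-g(x)\le\ip{\xi'}{x'-x}$, and similarly for $h$. As $z$, $\xi$ and $\zeta$ are Lipschitz in $s$,
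\[
K(z')-K(z)=\ip u{x'-x}+\ip v{y'-y}+O(|s'-s|^2).
\]
Since $u$ and $v$ are Lipschitz as well, there is a constant $c$, independent of $s$ and $s'$, such that
\[
|\E(s')-\E(s)|\le c\sqrt{W(s)}\,|s'-s|+c|s'-s|^2 .
\]
This proves local Lipschitz continuity and bounds all regular subgradients at $s$ by $c\sqrt{W(s)}$. The bound passes to limiting subgradients because $W$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
The first inequality in (i) follows from strong concavity. The vector $\nabla_xf(x,y^\star(x))+\xi$ belongs to $\partial\Phi(x)$ and differs from $u$ by at most $L|y-y^\star(x)|$, which gives the second one.

For (ii), let $\hat y=y^\star(\hat x)$. Then $2L(x-\hat x)$ belongs to $\partial\Phi(\hat x)$ and is a subgradient of $K(\cdot,\hat y)$ at $\hat x$, while $0$ is a supergradient of $K(\hat x,\cdot)$ at $\hat y$. Lemma \ref{lem:two}(i) and the monotonicity of $\partial g$ and $\partial h$ give
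\[
\ip u{x-\hat x}-\ip v{y-\hat y}\ge(2L-\ell)|x-\hat x|^2+\mu|y-\hat y|^2 .
\]
Since $\ell\le L$, the Cauchy-Schwarz inequality yields $L|x-\hat x|^2+\mu|y-\hat y|^2\le|u|^2/L+|v|^2/\mu=R(s)/L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHU} K.~J. Arrow, L.~Hurwicz, and H.~Uzawa. \emph{Studies in Linear and Non-Linear Programming}. Stanford University Press, 1958.

\bibitem{ABS} H.~Attouch, J.~Bolte, and B.~F. Svaiter. Convergence of descent methods for semi-algebraic and tame problems: proximal algorithms, forward-backward splitting, and regularized Gauss-Seidel methods. \emph{Mathematical Programming}, 137:91--129, 2013.

\bibitem{BB} R.~I. Bo\c{t} and A.~B\"ohm. Alternating proximal-gradient steps for (stochastic) nonconvex-concave minimax problems. \emph{SIAM Journal on Optimization}, 33(3), 2023.

\bibitem{BM} R.~K. Brayton and J.~K. Moser. A theory of nonlinear networks I. \emph{Quarterly of Applied Mathematics}, 22:1--33, 1964.

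\bibitem{CZXL} Z.~Chen, Y.~Zhou, T.~Xu, and Y.~Liang. Proximal gradient descent-ascent: variable convergence under K{\L} geometry. In \emph{International Conference on Learning Representations}, 2021.

\bibitem{CT} E.~Cohen and M.~Teboulle. Alternating and parallel proximal gradient methods for nonsmooth, nonconvex minimax: a unified convergence analysis. \emph{Mathematics of Operations Research}, 50(1), 2025.

\bibitem{HTWX} X.~Hu, K.-C. Toh, S.~Wang, and N.~Xiao. A minimization approach for minimax optimization with coupled constraints. arXiv preprint, 2024.

\bibitem{LFDJ} H.~Li, F.~Farnia, S.~Das, and A.~Jadbabaie. On convergence of gradient descent ascent: a tight local analysis. In \emph{International Conference on Machine Learning}, 2022.

\bibitem{LTZJ} H.~Li, Y.~Tian, J.~Zhang, and A.~Jadbabaie. Complexity lower bounds for nonconvex-strongly-concave min-max optimization. In \emph{Advances in Neural Information Processing Systems}, 2021.

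\bibitem{LJJ} T.~Lin, C.~Jin, and M.~I. Jordan. On gradient descent ascent for nonconvex-concave minimax problems. In \emph{International Conference on Machine Learning}, 2020.

\bibitem{LJJ2} T.~Lin, C.~Jin, and M.~I. Jordan. Near-optimal algorithms for minimax optimization. In \emph{Conference on Learning Theory}, 2020.

\bibitem{MDLM} P.~Mahdavinia, Y.~Deng, H.~Li, and M.~Mahdavi. Tight analysis of extra-gradient and optimistic gradient methods for nonconvex minimax problems. In \emph{Advances in Neural Information Processing Systems}, 2022.

\bibitem{Nes} Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{PSB} P.~Patrinos, L.~Stella, and A.~Bemporad. Douglas-Rachford splitting: complexity estimates and accelerated variants. In \emph{53rd IEEE Conference on Decision and Control}, pages 4234--4239, 2014.

\bibitem{TP} A.~Themelis and P.~Patrinos. Douglas-Rachford splitting and ADMM for nonconvex optimization: tight convergence results. \emph{SIAM Journal on Optimization}, 30(1):149--181, 2020.

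\bibitem{XZXL} Z.~Xu, H.~Zhang, Y.~Xu, and G.~Lan. A unified single-loop alternating gradient projection algorithm for nonconvex-concave and convex-nonconcave minimax problems. \emph{Mathematical Programming}, 201, 2023.

\bibitem{YOLH} J.~Yang, A.~Orvieto, A.~Lucchi, and N.~He. Faster single-loop algorithms for minimax optimization without strong concavity. In \emph{International Conference on Artificial Intelligence and Statistics}, 2022.

\bibitem{ZXSL} J.~Zhang, P.~Xiao, R.~Sun, and Z.-Q. Luo. A single-loop smoothed gradient descent-ascent algorithm for nonconvex-concave min-max problems. In \emph{Advances in Neural Information Processing Systems}, 2020.

\bibitem{ZYGKH} S.~Zhang, J.~Yang, C.~Guzm\'an, N.~Kiyavash, and N.~He. The complexity of nonconvex-strongly-concave minimax optimization. In \emph{Conference on Uncertainty in Artificial Intelligence}, 2021.

\end{thebibliography}

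\end{document}
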